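\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[G\aa rding's condition for variable coefficients]{On G\aa rding's condition for hyperbolic systems with variable coefficients in Gevrey classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider first order systems of any size, in any number of variables, with analytic coefficients depending on time and space. No assumption is made on the multiplicities. For $1<s<2$ we give an algebraic condition which is necessary and sufficient for the Cauchy problem to be well-posed in the Gevrey class of order $s$ with a radius decreasing linearly in time, and we compute the optimal rate of decrease. For a single equation it is G\aa rding's condition $\im\tau\ge-C|\xi|^{1/s}$ on the roots of the full symbol. For a system it is the same condition on scalar operators obtained by elimination. The criterion fails for $s>2$. The same roots give optimal upper and lower bounds for the Gevrey index of mere solvability. That index can change when a constant is added to a scalar operator.
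\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{CP}
Lu:=D_tu-A(t,x,D_x)u=f,\qquad u|_{t=t_0}=g,
\end{equation}
near the origin of $\R\times\R^n$. Here $D=-i\partial$, and $A$ is an $m\times m$ matrix of differential operators of order at most one, whose coefficients are complex valued analytic functions of $(t,x)$. Nothing is assumed about $m$, $n$, the multiplicities of the eigenvalues or the Jordan structure. We treat at the same time scalar operators
\begin{equation}\label{scalar}
P=D_t^m+\sum_{k<m,\ k+|\alpha|\le m}c_{k\alpha}(t,x)D_t^kD_x^\alpha
\end{equation}
with analytic coefficients. In that case \eqref{CP} stands for the system in Sylvester form satisfied by $u=(v,D_tv,\dots,D_t^{m-1}v)$, with $f=(0,\dots,0,Pv)$.

We ask in which Gevrey classes $\gamma^s$ a given problem is well-posed. For constant coefficients the answer is due to G\aa rding \cite{Ga} in $C^\infty$ and to Larsson \cite{La} in $\gamma^s$: one compares $|\xi|^{1/s}$ with the imaginary parts of the roots $\tau$ of $\det L(\tau,\xi)$. For variable coefficients there are two kinds of results.

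Those of the first kind hold for all lower order terms. Bronshtein \cite{Br} proved well-posedness for $s<r/(r-1)$ when the characteristic roots are real and of multiplicity at most $r$; see also \cite{KW}. Systems which are H\"older continuous in time were treated by Yuzawa \cite{Yu}, Kajitani and Yuzawa \cite{KY}, and Colombini, Nishitani and Rauch \cite{CNR}. Garetto and Ruzhansky \cite{GR} reached $s<1+\min\{\alpha,1/(m-1)\}$ for time dependent systems whose eigenvalues are of class $C^\alpha$ and have comparable gaps. These intervals shrink to the analytic class as the multiplicity grows, and they say nothing about a particular system beyond them.

The results of the second kind are Levi conditions. They are known under structural restrictions, such as constant multiplicity \cite{Ko,Ma}, $2\times2$ systems in two variables \cite{Ni}, special classes with coefficients depending only on time \cite{CO,Wa}, or double characteristics (see \cite{Ni26} and its references). For general multiplicities there are the necessary conditions of Ivrii and Petkov \cite{IP} and Ivrii \cite{Iv} for equations, and those of Bove and Nishitani \cite{BN} for systems in $C^\infty$. We know of no condition for general operators which is both necessary and sufficient. We give one here, for $1<s<2$ and for the type of estimate proved in \cite{KY,CNR,GR}.

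Our starting point is the reduction of a system to higher order equations. In \cite{GR}, following \cite{DS}, this is done with the cofactor matrix, and the equations remain coupled through lower order terms. We eliminate the other unknowns exactly. The scalar equations then keep all the information, but their leading coefficients are differential operators in $x$ which need not be elliptic. The main new idea is that this degeneracy is harmless. For times much shorter than $|\xi|^{-1/2}$, the amplitude of the exact solution with plane wave data varies slowly in phase space near its maxima. It can therefore be estimated at neighbouring points, where the scalar equation does not degenerate.

Let us describe the elimination. Let $\cD_x$ be the ring of differential operators in $x$ whose coefficients are germs at the origin of analytic functions of $(t,x)$. If $Lu=0$, then $D_t^ku_j=a_{jk}u$, where the rows $a_{jk}\in\cD_x^m$ are given by
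\[
a_{j0}=e_j,\qquad a_{j,k+1}=[D_t,a_{jk}]+a_{jk}A,
\]
and $e_j$ is the $j$th unit row. Any $m+1$ rows are left linearly dependent over $\cD_x$. Take a nontrivial relation $\sum_{k\le m_j}q_{jk}a_{jk}=0$ with $m_j$ as small as possible, and set
\[
Q_j=\sum_{k=0}^{m_j}q_{jk}(t,x,D_x)D_t^k .
\]
Thus $Q_ju_j=0$. We write $y=(t,x)$ and $\zeta=(\tau,\xi)$, and we use the same letter for an operator and for its full symbol, with the coefficients on the left. A real point $(y,\xi)$ with $|\xi|\ge2$ is called \emph{regular} for $Q_j$ if the leading coefficient $q_{jm_j}$ has no complex zero $(y',\xi')$ with
\[
|y'-y|^2+|\xi|^{-2}|\xi'-\xi|^2\le|\xi|^{-1}\log^2|\xi| .
\]
Let $\mu(y,\xi)$ be the largest of $0$ and the numbers $-\im\tau$, where $Q_j(y,\tau,\xi)=0$ for some $j$ such that $(y,\xi)$ is regular for $Q_j$. For the scalar operator \eqref{scalar} we use only $Q_1=P$, for which all points are regular. Finally, let
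\[
\kappa_\sigma(L)=\limsup_{y\to0,\ |\xi|\to\infty}\frac{\mu(y,\xi)}{|\xi|^\sigma}\in[0,\infty].
\]

As usual, $\gamma^s$ consists of the functions with $|\partial_x^\alpha g|\le C^{|\alpha|+1}\alpha!^s$ on compact sets. The Gevrey radius $\rho$ is measured by the norms
\[
\|g\|_{\rho,l}=\big\|\jp{D_x}^le^{\rho\jp{D_x}^{1/s}}g\big\|_{L^2(\R^n)},\qquad\jp\xi=(1+|\xi|^2)^{1/2}.
\]
We say that \eqref{CP} is \emph{$\gamma^s$ well-posed with rate $\kappa>0$} if there are a ball $\Omega$ about $0\in\R^n$ and positive constants $T_0,\rho_0,M,C_l$ with the following property. Let $[t_0,t_1]\subset[-T_0,T_0]$, and let $\rho:[t_0,t_1]\to[0,\rho_0]$ be affine with slope $-\kappa$. Then \eqref{CP} is solved over $[t_0,t_1]\times\Omega$ by some $u\in C^1([t_0,t_1],H^\infty)$ with
\begin{equation}\label{est}
\|u(t)\|_{\rho(t),l}\le C_l\Big(\|g\|_{\rho(t_0),l+M}+\int_{t_0}^t\|f(t')\|_{\rho(t'),l+M}\,dt'\Big),\qquad l=0,1,\dots,
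\end{equation}
for all $g\in H^\infty$ and $f\in C([t_0,t_1],H^\infty)$ for which the right-hand sides are finite. Local uniqueness always holds, by Holmgren's theorem. Our main result is the following.

\begin{theorem}\label{thm1}
Let $1<s<2$. The Cauchy problem \eqref{CP} is $\gamma^s$ well-posed with every rate $\kappa>\kappa_{1/s}(L)$, and with no rate $\kappa<\kappa_{1/s}(L)$. In particular, it is $\gamma^s$ well-posed with some rate if and only if, for $(t,x)$ near the origin and $|\xi|$ large,
\begin{equation}\label{G}
\mu(t,x,\xi)\le C|\xi|^{1/s}.
\end{equation}
For the scalar operator \eqref{scalar}, this says that all the roots of the full symbol $P(t,x,\tau,\xi)$ satisfy $\im\tau\ge-C|\xi|^{1/s}$.
\end{theorem}

So below the index $2$ a scalar operator is well-posed in this sense exactly when the operators with frozen coefficients are uniformly so. For scalar operators the sufficiency is close in spirit to the parametrix constructions of \cite{Br,KW}, where the index $2$ already occurs. The main points of the theorem are the converse, the exact rate, and the case of systems. For systems the determinant can give the wrong answer in both directions (Remark \ref{remdet}). The same happens to \eqref{G} when $s>2$ (Remark \ref{rem2}). The theorem also shows that $\kappa_{1/s}(L)$ does not depend on the choice of the $Q_j$.

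The function $\mu$ controls the weaker notion in which no estimate is required. Call \eqref{CP} \emph{solvable in $\gamma^s$} if there is a ball $\Omega$ about $0$ such that, for all small $T_0>0$, the problem with $t_0=-T_0$ has a continuous solution on $[-T_0,T_0]\times\overline\Omega$ for all $g\in\gamma^s$ and $f\in C([-T_0,T_0],\gamma^s)$. Let $\sigma_L$ be the infimum of the $\sigma\in(\frac12,1)$ with $\kappa_\sigma(L)<\infty$, and let $\sigma_L=1$ if there is no such $\sigma$.

\begin{theorem}\label{thm2}
Let $1<s<\infty$.
\begin{itemize}
\item[(i)] If $1/s>\sigma_L$, then \eqref{CP} is solvable in $\gamma^s$, with solutions of class $\gamma^s$ in $x$.
\item[(ii)] If $1/s<2\sigma_L-1$, then \eqref{CP} is not solvable in $\gamma^s$.
\end{itemize}
\end{theorem}

Part (ii) is a condition of Ivrii--Petkov type for arbitrary analytic systems in all Gevrey classes. One may ask whether a finer use of the roots would close the gap between (i) and (ii). No condition which is insensitive to bounded changes of the roots can do so.

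\begin{theorem}\label{thm3}
There is an operator \eqref{scalar}, with $m=6$ and $n=2$, such that the Cauchy problem for $P$ is solvable in $\gamma^s$ for all $1<s<3$, while that for $P+1$ is solvable for no $s>3/2$. Both operators have $\sigma_L=2/3$, so both bounds in Theorem \ref{thm2} are attained.
\end{theorem}

In contrast, Theorem \ref{thm1} shows that well-posedness with a rate is unaffected by such a perturbation.

\section{Proof of Theorem \ref{thm1}}

Throughout this section $\frac12<\sigma<1$, and $s=1/\sigma$ unless stated otherwise. We fix a smooth function $\chi$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$.

\subsection{Reduction to scalar equations}

The graded ring of $\cD_x$ is a polynomial ring over the ring of convergent power series. Hence $\cD_x$ is a left and right Noetherian domain. It has a skew field of fractions $\F$, in which finitely many elements have a common left denominator and a common right denominator. This gives the linear dependence used in the introduction. The derivation $[D_t,\cdot]$ extends to $\F$, and $\F[D_t]$ is a domain whose one-sided ideals are principal. For these facts see \cite[Chapters 1 and 2]{MR}. Put $\cD=\cD_x[D_t]$.

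\begin{lemma}\label{lemalg}
For each $j$ there are a row $G$ and a column $W$ with entries in $\cD$, an operator $Z\in\cD$, and $0\ne b\in\cD_x$, such that
\begin{equation}\label{bezout}
Q_je_j=GL,\qquad GW+Q_jZ=b.
\end{equation}
For the operator \eqref{scalar} and $j=1$ one can take $W=e_m^T$, $Z=0$, $b=1$.
\end{lemma}

\begin{proof}
We have $D_ta_{jk}=a_{j,k+1}+a_{jk}L$. Thus $D_t^ke_j-a_{jk}\in\cD^mL$, which gives the first identity. Let $Q''$ generate the right ideal of $\F[D_t]$ spanned by $Q_j$ and the entries of $G$. Writing $Q_j=Q''Q'$ and $G=Q''G'$, we get $Q'e_j=G'L$. If $Q'=\sum q_k'D_t^k$, the row $\sum q_k'a_{jk}$ lies in $\F[D_t]^mL$ and does not contain $D_t$, so it is zero. By the minimality of $m_j$, the degree of $Q'$ is $m_j$. Hence $Q''\in\F$ and the ideal contains $1$. Clearing denominators on the right gives the second identity. In the scalar case the last entry of $G$ is $1$.
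\end{proof}

As in Bony and Schapira \cite{BS}, we start from the Cauchy--Kowalevski theorem in the complex domain. Let $w(y)$ be a $\C^m$-valued analytic germ and $\xi\in\C^n$. Let $e^{ix\xi}E^w(\theta,t,x,\xi)$ be the value at time $t$ of the holomorphic solution of $Lu=0$ which equals $e^{ix\xi}w(t_0,x)$ at time $t_0=t-\theta$. Then
\begin{equation}\label{eqE}
L(y,D_\theta+D_t,\xi+D_x)E^w=0,\qquad E^w|_{\theta=0}=w,
\end{equation}
and by \eqref{bezout} the $j$th component $F=E^w_j$ satisfies
\begin{equation}\label{eqF}
\sum_\alpha\frac1{\alpha!}(\partial_\zeta^\alpha Q_j)(y,D_\theta,\xi)D_y^\alpha F=0 .
\end{equation}
The sum is finite, and its coefficients do not depend on $\theta$.

For small $r_0>0$, the function $E^w$ is holomorphic for $|\theta|,|y|<2r_0$ and $\xi\in\C^n$, and there
\begin{equation}\label{CK}
|E^w(\theta,y,\xi)|\le C\jp\xi^me^{C|\theta||\xi|}.
\end{equation}
Indeed, by Cauchy's inequalities on $k$ nested balls, the $k$th term of the Picard series at $(t,x)$ is at most $(C'|\theta|/r)^k$ times the supremum of the data on the complex ball of radius $r$ about $x$. Take $r=2C'|\theta|$. For \eqref{scalar}, use the first order system satisfied by all the derivatives of order less than $m$.

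\subsection{Two lemmas on holomorphic functions}

We denote by $B(p,r)$ the closed complex ball, and by $[f]_{p,r}$ the maximum of $|f|$ on it. The first lemma is a local form of Bernstein's inequality.

\begin{lemma}\label{lemB}
Let $p$ be real and let $F$ be holomorphic near $B(p,r)$, with values in a Banach space. Suppose that $\|F\|\le S$ at the real points of the ball and $\|F\|\le Se^H$ on the whole ball, where $H\ge0$. Then $\|F(p')\|\le Se^{3H|\im p'|/r}$ on $B(p,r/4)$.
\end{lemma}

\begin{proof}
The function $\log\|F(\re p'+z\im p'/|\im p'|)\|$ is subharmonic in the half disc $|z|<r/2$, $\im z>0$. The harmonic measure of the semicircle at $z=i|\im p'|$ is $\frac4\pi\arctan(2|\im p'|/r)\le3|\im p'|/r$.
\end{proof}

The second lemma says that on small balls our symbols behave like polynomials of bounded degree.

\begin{lemma}\label{lemP}
Fix finitely many functions $c_i\not\equiv0$, holomorphic for $|y|<2r_0$. Let $\cF$ be the space of sums $\sum c_i(y)\pi_i(\omega)$, where the $\pi_i$ are polynomials of a given maximal degree in further variables $\omega$. There are positive constants $c,C,N,l$ such that the following holds for $p=(y,\omega)$ with $|y|\le r_0$, for $0<\delta\le c$, and for $f_1,f_2\in\cF\setminus\{0\}$.
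\begin{itemize}
\item[(i)] $[f_1]_{p,4\delta}\le C[f_1]_{p,\delta}$ and $[c_i]_{p,\delta}\ge c\delta^N$.
\item[(ii)] There is a vector $v$, $|v|\le\delta/4$, such that $|f_k|\ge c[f_k]_{p,\delta}$, $k=1,2$, at all points within distance $c\delta$ of the circle $\{p+zv:|z|=1\}$.
\item[(iii)] If $p$ is real, there are real points $p_1,\dots,p_l\in B(p,\delta)$ such that $f_1$ has no zero in the balls $B(p_i,c\delta)$, and $[f]_{p,2\delta}\le C\max_i|f(p_i)|$ for all $f\in\cF$.
\end{itemize}
\end{lemma}

\begin{proof}
The space $\cF$ is finite dimensional and invariant under translations in $\omega$, so we may assume $\omega=0$. At each point, the map taking $f\in\cF$ to its Taylor polynomial of degree $N$ is injective for large $N$. By compactness, $N$ and the bound for the inverse map can be chosen uniformly for $|y|\le r_0$. So, for a fixed norm on $\cF$, the maximum of the Taylor polynomial on $B(p,\delta)$ is at least $c\delta^N\|f\|$, while the remainder is at most $C\delta^{N+1}\|f\|$ on $B(p,4\delta)$. This proves (i).

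It also shows that $f(p+\delta X)/[f]_{p,\delta}$ is, for $|X|\le4$, within $O(\delta)$ of a fixed compact set of nonzero polynomials of degree at most $N$. Given two such polynomials, choose a complex line through $0$ on which their product is not identically zero, and in it a small circle about $0$ which avoids their zeros. Given one, its nonvanishing set in the real unit ball is Zariski dense, and so contains an interpolation set for the polynomials of degree at most $N$. Both choices remain valid under small perturbations. Compactness gives (ii) and (iii).
\end{proof}

We apply this to symbols of operators in $\cD$, in the variables $(y,\xi/\lambda)$ or $(y,\zeta/\lambda)$, where $\lambda$ is large. The space $\cF$ does not depend on $\lambda$. If $f$ is the symbol of a fixed nonzero operator, then Cauchy's inequality and (i), applied to a coefficient of top order, give
\begin{equation}\label{lower}
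[f]_{p,\delta}\ge\lambda^{-C}\qquad\text{for }\lambda^{-1}\le\delta\le c.
\end{equation}

\subsection{Energy estimates}

Fix $\eps>0$ with $\frac12+3\eps<\sigma$. Let $E$ be the matrix whose columns are the $E^w$ for $w=e_1^T,\dots,e_m^T$. We take $r_0$ so small that \eqref{CK} and Lemma \ref{lemP} apply.

\begin{proposition}\label{propE}
Suppose that $\mu(y,\xi)\le\kappa_0|\xi|^\sigma$ for $|y|\le r_0$ and large $|\xi|$, and let $\kappa_1>\kappa_0$. Then
\begin{equation}\label{short}
|E(\theta,y,\xi)|\le C\jp\xi^M\exp\big(\kappa_1\theta\jp\xi^\sigma+C_1\theta\jp\xi|\im y|\big)
\end{equation}
for real $\xi$, complex $y$ with $|y|\le r_0/10$, and $0\le\theta\le\min\{r_0,\frac12\jp\xi^{-1/2-3\eps}\}$. The constant $C_1$ depends only on $L$ and $r_0$.
\end{proposition}

\begin{proof}
For bounded $\xi$ this follows from \eqref{CK}. Let $(y_0,\xi_0)$ be real, with $|y_0|\le r_0/2$ and $\lambda=|\xi_0|$ large. We use the variables $p=(y,\xi/\lambda)$, and put $p_0=(y_0,\xi_0/\lambda)$ and
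\[
T=\lambda^{-1/2-3\eps},\qquad r=\lambda^{-1/2+2\eps},\qquad d=\lambda^{-1/2+\eps},\qquad\beta_0=\kappa_1\lambda^\sigma .
\]
Let $F$ be a $\theta$-derivative, of any fixed order, of an entry in the $j$th row of $E$ (with $j=1$ in the scalar case), and let $Q=Q_j$. Then $F$ satisfies \eqref{eqF}, and it satisfies \eqref{CK} with a larger power of $\jp\xi$. For a constant $K\ge100$, to be chosen, set
\[
\phi(\theta)=\beta_0\theta+K\log\frac{1+\lambda\theta}{1-\theta/T},\qquad\|F(p)\|=\|e^{-\phi}F(\cdot,p)\|_{L^2(0,T)}.
\]
We claim that $\|F(p_0)\|\le\lambda^C$, and we may assume $\|F(p_0)\|\ge1$. In Steps 1--3 the constants do not depend on $K$.

\emph{Step 1: a point near which $F$ varies slowly.} Since $\phi\ge0$, we have $\|F\|\le e^{C\lambda T}$ on $B(p_0,r_0/2)$. Consider the holomorphic function
\[
F_1(p)=F(p)\exp\Big(-r^{-1}\sum_i(p-p_0)_i^2\Big).
\]
Let $p_*$ maximise $\|F_1\|$ over the real points of that ball. The maximum is at least $\|F(p_0)\|\ge1$, so $|p_*-p_0|^2\le Cr\lambda T=C\lambda^{-\eps}$. On the complex ball, $\|F_1\|\le e^{C/r}$. Lemma \ref{lemB} therefore gives $\|F_1\|\le C\|F_1(p_*)\|$ on $B(p_*,r)$. On this small ball the Gaussian changes by a bounded factor. Hence
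\begin{equation}\label{slow}
\|F(p_0)\|\le\|F(p_*)\|,\qquad\|F(p)\|\le C\|F(p_*)\|\quad\text{on }B(p_*,r).
\end{equation}

\emph{Step 2: the symbol near $p_*$.} Apply Lemma \ref{lemP}(iii) to the leading coefficient of $Q$ on $B(p_*,d)$. The points $p_1,\dots,p_l$ so obtained are regular, because $d\gg\lambda^{-1/2}\log\lambda$. Their frequencies have length $(1+o(1))\lambda$. So the roots of $Q(p_i,\cdot)$ lie in $\im\tau\ge-\beta_0$. If $\im\tau=-\beta_0-\Delta$ with $\Delta>0$, it follows that
\[
Q(p_i,\tau)\ne0,\qquad|\partial_\tau^kQ(p_i,\tau)|\le C\Delta^{-k}|Q(p_i,\tau)|.
\]
Now apply the inequality of Lemma \ref{lemP}(iii) to $\partial_\tau^kQ(\cdot,\tau)$, and then Cauchy's inequalities in $\xi$. Since $\lambda d\ge\lambda^{1/2}$, we obtain, for $\Delta\ge\lambda^{1/2}$,
\begin{equation}\label{symb}
|\partial_\tau^k\partial_\zeta^\alpha Q(p_i,\tau)|\le C\Delta^{-k}\lambda^{-|\alpha|/2}\max_{i'}|Q(p_{i'},\tau)|.
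\end{equation}

\emph{Step 3: the weighted estimate.} Define $\ell(\theta)$ by $\ell^{-1}=(\theta+\lambda^{-1})^{-1}+(T-\theta)^{-1}$. Then
\[
\phi'=\beta_0+K/\ell,\qquad|\phi''|\le K/\ell^2,\qquad|\ell'|\le1 .
\]
For $\theta_0\in[\lambda^{-1},T)$, let $J$ be the interval with centre $\theta_0$ and half-length $a=K^{-1/2}\ell(\theta_0)$. Put $\Delta=K/\ell(\theta_0)$ and $\beta=\beta_0+\Delta$. Then $a\Delta=K^{1/2}$ and $\Delta\ge\lambda^{1/2}$. The doubled interval $2J$ lies in $(0,T)$, and on it the oscillation of $\phi(\theta)-\beta\theta$ is bounded by an absolute constant.

Take $\chi_J\in C_c^\infty(2J)$ equal to $1$ on $J$, with $|\chi_J^{(k)}|\le C_ka^{-k}$. Let $g_k(\nu,p)$ be the Fourier transform in $\theta$ of $((-D_\theta)^k\chi_J)e^{-\beta\theta}F$. Multiplying \eqref{eqF} by $\chi_Je^{-\beta\theta}$ and using Leibniz's formula, we find
\[
\sum_{k,\alpha}\frac1{k!\,\alpha!}\,\partial_\tau^k\partial_\zeta^\alpha Q(p,\nu-i\beta)\,D_y^\alpha g_k(\nu,p)=0 .
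\]
For each real $\nu$, use this identity at a point $p_i$ where $|Q(p_i,\nu-i\beta)|$ is largest. By \eqref{symb},
\[
|g_0(\nu,p_*)|\le\sum_i\Big(|g_0(\nu,p_*)-g_0(\nu,p_i)|+C\sum_{(k,\alpha)\ne0}\Delta^{-k}\lambda^{-|\alpha|/2}|D_y^\alpha g_k(\nu,p_i)|\Big).
\]
We apply Plancherel's theorem and replace the weight $e^{-\beta\theta}$ by $e^{-\phi}$. Since $|\ell'|\le1$, we can cover $[\lambda^{-1},T)$ by intervals $J$ whose doubles have overlap bounded by an absolute constant. Summing the squares over this cover gives
\begin{multline*}
\|e^{-\phi}F(p_*)\|_{L^2(\lambda^{-1},T)}\\
\le C\sum_i\Big(\|F(p_*)-F(p_i)\|+\sum_{(k,\alpha)\ne0}K^{-k/2}\lambda^{-|\alpha|/2}\|D_y^\alpha F(p_i)\|\Big).
\end{multline*}
By \eqref{slow} and Cauchy's inequalities,
\[
\|F(p_*)-F(p_i)\|\le C\frac dr\|F(p_*)\|,\qquad\|D_y^\alpha F(p_i)\|\le Cr^{-|\alpha|}\|F(p_*)\|.
\]
Here $d/r=\lambda^{-\eps}$ and $\lambda^{-1/2}/r=\lambda^{-2\eps}$. On $(0,\lambda^{-1})$ we use \eqref{CK}. Altogether
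\[
\|F(p_*)\|\le\lambda^C+C(K^{-1/2}+\lambda^{-\eps})\|F(p_*)\| .
\]
We fix $K$ so large that the last term can be absorbed for large $\lambda$. This proves the claim.

\emph{Step 4: pointwise and complex bounds.} On $[0,T/2]$ we have $e^\phi\le(2\lambda)^Ke^{\beta_0\theta}$. The claim for $F$ and $D_\theta F$, with Sobolev's inequality in $\theta$, gives $|F(\theta,y,\xi_0)|\le\lambda^Me^{\beta_0\theta}$ for real $|y|\le r_0/2$ and $0\le\theta\le T/2$. For fixed $\theta$ and $\xi_0$, apply Lemma \ref{lemB} in $y$. By \eqref{CK} we may take $H=C\lambda\theta$, with $C$ depending only on $L$ and $r_0$. This gives the bound \eqref{short} for $F$ when $|y|\le r_0/8$, and finishes the proof for first order systems. In the scalar case the other rows of $E$ are obtained from the first by applying powers of $D_\theta+D_t$. They are estimated by Cauchy's inequalities in $t$, on discs of radius $1/\lambda$.
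\end{proof}

\subsection{Construction of the solution}\label{secsol}

\begin{lemma}\label{lemcut}
Let $1<s'<s<\infty$ and $\rho_0>0$, and let $\psi\in\gamma^{s'}$ have compact support. Suppose that $F$ is holomorphic and bounded by $S$ within complex distance $\delta=12\rho_0\jp\xi^{1/s-1}$ of the support of $\psi$. Then
\[
\|e^{ix\xi}\psi F\|_{\rho,l}\le C_lS\jp\xi^{l+n}e^{\rho\jp\xi^{1/s}},\qquad0\le\rho\le\rho_0 .
\]
\end{lemma}

\begin{proof}
The $N$th derivative of $\psi F$ in a unit direction is at most $CS(CN^{s'}+N/\delta)^N$. Put $\nu(\eta)=\min\{\delta|\eta|/6,\,c|\eta|^{1/s'}\}$ with $c$ small. Integrating by parts $\lfloor\nu(\eta)\rfloor$ times gives $|\widehat{\psi F}(\eta)|\le CSe^{-\nu(\eta)}$. On the other hand,
\[
\rho\big(\jp{\xi+\eta}^{1/s}-\jp\xi^{1/s}\big)\le\rho_0\min\{\jp\xi^{1/s-1}|\eta|,\,|\eta|^{1/s}\}\le\tfrac12\nu(\eta)+C.
\]
It remains to integrate in $\eta$, using $\delta^{-1}\le C\jp\xi$.
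\end{proof}

Assume the hypothesis of Proposition \ref{propE}, and let $\kappa>\kappa_1$. Choose $\rho_0>0$ with
\begin{equation}\label{rho0}
12\rho_0\le r_0/40,\qquad\kappa_2:=\kappa_1+12C_1\rho_0<\kappa .
\end{equation}
Let $T_0\le r_0/40$. Take $\psi$ as in Lemma \ref{lemcut}, supported in $|x|\le r_0/40$ and equal to $1$ near a closed ball $\overline\Omega$ about $0$. For $k=0,1$ and $\theta=t-t'\ge0$, set
\[
U_k(t,t')g=(2\pi)^{-n}\int e^{ix\xi}\psi(x)\,\partial_\theta^k\big[\chi(\theta\jp\xi^{1/2+3\eps})\big]E(\theta,t,x,\xi)\,\widehat g(\xi)\,d\xi .
\]
Then $U_0(t',t')g=\psi g$, and $iLU_0=U_1$ over $\Omega$. By \eqref{short}, Lemma \ref{lemcut} and Minkowski's inequality,
\[
\|U_0(t,t')g\|_{\rho(t),l}\le C_l\int\jp\xi^{l+M+n}e^{(\rho(t')-(\kappa-\kappa_2)\theta)\jp\xi^\sigma}|\widehat g|\,d\xi\le C_l'\|g\|_{\rho(t'),l+M+2n}.
\]
In the corresponding integral for $U_1$ we have $\theta\jp\xi^\sigma\ge\frac14\jp\xi^{\sigma-1/2-3\eps}$. The factor $e^{-(\kappa-\kappa_2)\theta\jp\xi^\sigma}$ then absorbs every power of $\jp\xi$, so that
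\[
\|U_1(t,t')g\|_{\rho(t),l}\le C_l\|g\|_{\rho(t'),0}.
\]
Consequently the Volterra equation
\[
v(t)+\int_{t_0}^tU_1(t,t')v(t')\,dt'=if(t)-U_1(t,t_0)g
\]
is solved by its Neumann series, and
\[
\|v(t)-if(t)\|_{\rho(t),l}\le C_l\Big(\|g\|_{\rho(t_0),0}+\int_{t_0}^t\|f(t')\|_{\rho(t'),0}\,dt'\Big).
\]
The function
\[
u(t)=U_0(t,t_0)g+\int_{t_0}^tU_0(t,t')v(t')\,dt'
\]
solves \eqref{CP} over $\Omega$ and satisfies \eqref{est}, with $M+2n$ in place of $M$. By \eqref{eqE}, the operator $\partial_tU_0$ obeys the same bound as $U_0$ with a larger $M$. Hence $u\in C^1([t_0,t_1],H^\infty)$.

\subsection{Necessity of the condition}

For a differential operator $Q$ and a function $Y(y,\zeta)$, write
\[
Q\#Y=Q(y,\zeta+D_y)Y=\sum_\alpha\frac1{\alpha!}\partial_\zeta^\alpha Q\,D_y^\alpha Y .
\]
Then $Q\#(Q'\#Y)=(QQ')\#Y$, and $Q\#Q'$ is the symbol of $QQ'$. From well-posedness we shall construct a holomorphic approximate solution of $Q_j\#Y=b$, and deduce that $Q_j$ cannot vanish where $b$ is not small. This is a quantitative relative of the link between invertibility and noncommutative determinants found by Sato and Kashiwara \cite{SK} and used in \cite{BN}.

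\begin{lemma}\label{lemdiv}
Let $Q=Q_j$. Let $\hat p=(y,\zeta/\lambda)$ be a complex point with $|y|\le r_0/2$, let $\delta$ be small, and let $Y$ be holomorphic near $B(\hat p,2\delta)$. Then
\[
[Y]_{\hat p,\delta}\le C\,\frac{[Q\#Y]_{\hat p,2\delta}}{[Q]_{\hat p,\delta}}+Ce^{-c\lambda\delta^2}[Y]_{\hat p,2\delta},
\]
where $c,C>0$ are independent of $\hat p$, $\lambda$, $\delta$ and $Y$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemP}(i), $[Q]_{\hat p,\delta}$ changes by a bounded factor when the centre moves by at most $\delta$. It is therefore enough to bound $|Y(\hat p)|$ using only the ball $B(\hat p,\delta)$.

Take the circle given by Lemma \ref{lemP}(ii) for $Q$, where we may assume $c\le\frac14$. Within distance $c\delta$ of it,
\[
|Q|\ge c[Q]_{\hat p,\delta},\qquad|\partial_\zeta^\alpha Q|\le C(\lambda\delta)^{-|\alpha|}[Q]_{\hat p,\delta}.
\]
Put $\eta=K/(\lambda\delta)$, and let $Y_k$ be the maximum of $|Y|$ within distance $k\eta$ of the circle. We estimate $D_y^\alpha Y$ by Cauchy's inequalities on balls of radius $\eta$. If $K$ is a large constant and $(k+1)\eta\le c\delta$, the definition of $Q\#Y$ gives
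\[
Y_k\le C[Q\#Y]_{\hat p,\delta}/[Q]_{\hat p,\delta}+\tfrac12Y_{k+1}.
\]
Iterate this $\lfloor c\lambda\delta^2/K\rfloor$ times. Finally, $|Y(\hat p)|\le Y_0$ by the maximum principle.
\end{proof}

\begin{proposition}\label{propN}
Let $\kappa\ge0$ and $0<h<2\sigma-1$. Suppose that for each coefficient $w$ of the columns $W$ in Lemma \ref{lemalg} there is $\theta_0>0$ such that
\begin{equation}\label{L1}
\int_0^{\theta_0}e^{-\kappa\theta\jp\xi^\sigma}|E^w(\theta,y,\xi)|\,d\theta\le e^{C|\xi|^h}
\end{equation}
for all small real $y$ and all large real $\xi$. Then $\kappa_\sigma(L)\le\kappa$.
\end{proposition}

\begin{proof}
Suppose that $\kappa<\kappa_1<\kappa_2<\kappa_3<\kappa_\sigma(L)$. Then for some $Q=Q_j$ there is a sequence of regular points $(y,\xi)$, with $y\to0$ and $\lambda=|\xi|\to\infty$, at which $Q$ has a root with $\im\tau\le-\kappa_3\lambda^\sigma$. Let $q$ be the leading coefficient of $Q$, and let $G,W,Z,b$ be as in \eqref{bezout}. Put $p=(y,\xi/\lambda)$ and
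\[
\delta=\lambda^{-1/2}\log\lambda,\qquad T=\lambda^{(h-1)/2},\qquad\delta_1=T\log\lambda .
\]

\emph{Step 1: moving the root away from the zeros of $b$.} Apply Lemma \ref{lemP}(ii) to $b$ and $q$ on $B(p,\delta)$. By regularity, $q\ne0$ on the disc $\{p+zv:|z|\le1\}$. So the companion matrix $\mathcal C(z)$ of $Q/q$ is holomorphic there. The largest value of $-\im\tau$ among the roots is the logarithm of the spectral radius of $e^{i\mathcal C(z)}$, and hence obeys the maximum principle. We thus find a complex point $p'$ on the boundary circle, and a number $\tau'$, such that
\begin{equation}\label{root}
Q(p',\tau')=0,\qquad\im\tau'\le-\kappa_3\lambda^\sigma,\qquad|b(p')|\ge c[b]_{p',2\delta}\ge\lambda^{-C}.
\end{equation}
We have used Lemma \ref{lemP}(i) and \eqref{lower}. In the same way $|q(p')|\ge\lambda^{-C}$, so $|\tau'|$ is bounded by a power of $\lambda$. Let $\hat p=(p',\tau'/\lambda)$. Since $\lambda\delta_1=o(\lambda^\sigma)$, we have $\im\tau\le-\kappa_2\lambda^\sigma$ on $B(\hat p,3\delta_1)$.

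\emph{Step 2: an approximate solution of $Q\#Y=b$.} Write $W=\sum w_\alpha(y)\zeta^\alpha$. Regard $e^{-\kappa_1\lambda^\sigma\theta}E^{w_\alpha}$ as a holomorphic function with values in $L^1(0,T)$, on a ball of small fixed radius about $p$. Its norm is at most $e^{C\lambda^h}$ at real points, by \eqref{L1}, and at most $e^{C\lambda T}$ everywhere, by \eqref{CK}. By Lemma \ref{lemB} it is at most $e^{C\lambda^h\log\lambda}$ on $B(p,4\delta_1)$. Set
\[
E^W=\sum_\alpha\zeta^\alpha E^{w_\alpha},\qquad R=i\int_0^T\chi(\theta/T)e^{-i\tau\theta}E^W\,d\theta .
\]
Then $|R|\le e^{C\lambda^h\log\lambda}$ on $B(\hat p,3\delta_1)$. By \eqref{eqE} and an integration by parts,
\[
L\#R=W+T^{-1}\int_0^T\chi'(\theta/T)e^{-i\tau\theta}E^W\,d\theta .
\]
The last term carries the extra factor $e^{-(\kappa_2-\kappa_1)\lambda^\sigma T/4}$. Since $\sigma+(h-1)/2>h$, it is $O(\lambda^{-\infty})$ on $B(\hat p,3\delta_1)$. Let $Y=R_j+Z$. By \eqref{bezout} and Cauchy's inequalities,
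\begin{equation}\label{QY}
Q\#Y=G\#(L\#R)+Q\#Z=b+O(\lambda^{-\infty})\qquad\text{on }B(\hat p,2\delta_1).
\end{equation}

\emph{Step 3: the contradiction.} We use Lemma \ref{lemdiv} twice. First take the radius $\delta_1$, for which $\lambda\delta_1^2=\lambda^h\log^2\lambda$. With \eqref{lower} this gives $[Y]_{\hat p,\delta_1}\le\lambda^C$. Then take the radius $\delta$, for which $\lambda\delta^2=\log^2\lambda$. This gives
\[
[Q]_{\hat p,\delta}[Y]_{\hat p,\delta}\le C[b]_{p',2\delta}+O(\lambda^{-\infty}).
\]
Now evaluate \eqref{QY} at $\hat p$. The term $QY$ vanishes there. The other terms of $Q\#Y$ are at most $C(\lambda\delta^2)^{-1}[Q]_{\hat p,\delta}[Y]_{\hat p,\delta}$. Hence
\[
|b(p')|\le C(\log\lambda)^{-2}[b]_{p',2\delta}+O(\lambda^{-\infty}),
\]
which contradicts \eqref{root}.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm1}}

Let $\kappa>\kappa_\sigma(L)$, and choose $\kappa_\sigma(L)<\kappa_0<\kappa_1<\kappa$. The hypothesis of Proposition \ref{propE} holds for small $r_0$. Subsection \ref{secsol} then gives well-posedness with rate $\kappa$.

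Conversely, assume well-posedness with rate $\kappa$, and let $w$ be an analytic germ. Take a cut-off $\psi$ as in Lemma \ref{lemcut}, with small support and equal to $1$ near $0$. Apply \eqref{est} with
\[
f=0,\qquad g=e^{ix\xi}\psi\,w(t_0,\cdot),\qquad t_1=t_0+\theta,\qquad\rho(t_1)=0 .
\]
By Holmgren's theorem, the solution at time $t_1$ equals $e^{ix\xi}E^w(\theta,t_1,x,\xi)$ when $\theta,t_1,x$ are small, independently of $\xi$. Sobolev's inequality and Lemma \ref{lemcut} give
\[
|E^w(\theta,y,\xi)|\le C\jp\xi^Ce^{\kappa\theta\jp\xi^\sigma}
\]
for large $\xi$. So \eqref{L1} holds for every $h>0$, and Proposition \ref{propN} yields $\kappa_\sigma(L)\le\kappa$. \qed

\begin{remark}\label{remdet}
The operators $Q_j$ cannot be replaced by the determinant. The following example is of a classical type, going back to Petrowsky. Let $N$ be the upper triangular nilpotent Jordan block of size $3$. Let $B$ have the single nonzero entry $B_{31}=1$, and let $S=I+tB$. For
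\[
L_c=S^{-1}(D_t-ND_x+cB)S=D_t-S^{-1}NS\,D_x+(c-i)B
\]
we have $Q_1=D_t^3+cD_x^2$, whereas the determinant of the full symbol is $\tau^3+(c-i)\xi^2$. Thus $L_0$ is well-posed even in $C^\infty$, although its determinant violates G\aa rding's condition for $s>3/2$. The determinant of $L_i$ is $\tau^3$, but $L_i$ is ill-posed for $s>3/2$.
\end{remark}

\begin{remark}\label{rem2}
Both implications of Theorem \ref{thm1} fail for $s>2$. The operator $P=(D_t-tD_x)^2$ becomes $D_t^2$ after the change of variable $x\mapsto x+t^2/2$, and satisfies \eqref{est} for all $s$ and $\kappa$. Yet its full symbol is $(\tau-t\xi)^2+i\xi$, so that $\mu=(|\xi|/2)^{1/2}$. The full symbol of $P-iD_x$ has real roots, but this operator becomes $D_t^2-iD_x$ and is ill-posed for $s>2$. These examples also show that the formula for the rate fails at $s=2$. We have not decided whether \eqref{G} characterises well-posedness with some rate at $s=2$.
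\end{remark}

\section{Proof of Theorem \ref{thm2}}

(i) There are $\sigma'<1/s$ and $r_0>0$ such that $\mu\le C|\xi|^{\sigma'}$ for $|y|\le r_0$ and large $\xi$. So Proposition \ref{propE} applies with $\sigma=1/s$ and every $\kappa_0>0$, always with the same $r_0$ and $C_1$. For small $\kappa$, condition \eqref{rho0} holds with $\kappa_1=\kappa/2$ and $\rho_0=\kappa/(25C_1)$. If
\[
T_0\le\min\{r_0/40,\ 1/(100C_1)\},
\]
the radius $\rho(t)=\rho_0-\kappa(t+T_0)$ is at least $\rho_0/2$ on $[-T_0,T_0]$. Neither this bound on $T_0$ nor $\Omega$ depends on $\kappa$.

Given Gevrey data, cut them off outside a neighbourhood of $\overline\Omega$. Their norms $\|\cdot\|_{\rho_0,l}$ are then finite, uniformly in $t$, if $\kappa$ is small enough. Subsection \ref{secsol} provides a solution of class $\gamma^s$ in $x$.

(ii) Suppose that the problem is solvable in $\gamma^s$. Consider the Banach space of data $(g,f)$ with $\|g\|_{1,0}<\infty$ and with $f$ continuous in $t$ for the norm $\|\cdot\|_{1,0}$. The triples $(g,f,u)$, where $u$ is a continuous solution on $[-T_0,T_0]\times\overline\Omega$, form a Banach space which projects onto it. By the open mapping theorem, there is always a solution with
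\begin{equation}\label{open}
\sup|u|\le C\big(\|g\|_{1,0}+\sup_t\|f(t)\|_{1,0}\big).
\end{equation}
Let $w$ be a coefficient of $W$; in the scalar case $w=e_m^T$. Choose a cut-off $\psi$ as in Lemma \ref{lemcut}, with small support and equal to $1$ near $0$, and then choose $T_0$ small. Take $g=0$ and $f=\varphi(t)e^{ix\xi}\psi w$, with $\varphi$ continuous and $|\varphi|\le1$. By Duhamel's formula and Holmgren's theorem, in a fixed neighbourhood of the origin
\[
u(t,x)=ie^{ix\xi}\int_0^{t+T_0}\varphi(t-\theta)E^w(\theta,t,x,\xi)\,d\theta .
\]
We use \eqref{open} and Lemma \ref{lemcut}, and take the supremum over $\varphi$. This gives \eqref{L1} with $\kappa=0$, $h=1/s$ and $\theta_0=T_0/2$. By Proposition \ref{propN}, $\kappa_\sigma(L)=0$ whenever $1/s<2\sigma-1<1$. Hence $2\sigma_L-1\le1/s$. \qed

\section{Proof of Theorem \ref{thm3}}

Write $D_k=D_{x_k}$. Consider the following operator and its formal adjoint:
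\[
H=D_1^3-\sin^2x_1\,D_2^2D_1+D_2^2,\qquad H^*=H+i\sin2x_1\,D_2^2 .
\]
Put
\[
P_+=H(x_1,D_1+D_t,D_2),\qquad P_-=H^*(x_1,D_1-D_t,D_2),\qquad P=-P_-P_+ .
\]
We show that $P$ is solvable near every point for $s<3$, and that there is a point near which $P+1$ is not solvable for any $s>3/2$. A translation moves this point to the origin. The mechanism is that $P_+$ and $P_-$ carry waves in opposite directions through a thin region where they are amplified. The added constant couples the two families, so that a wave can cross this region repeatedly.

\subsection{Solvability of $P$}

Replace $D_2$ by a real parameter $\eta$ with $|\eta|$ large. Then $Hv=0$ and $H^*v=0$ are ordinary differential equations of the form
\[
D_1^3v-\omega^2D_1v+O(\eta^2)v=0,\qquad\omega=\eta\sin x_1 .
\]
Where $|\sin x_1|\le|\eta|^{-1/3}$, the vector $(|\eta|^{4/3}v,|\eta|^{2/3}D_1v,D_1^2v)$ grows at a rate at most $C|\eta|^{2/3}$. Elsewhere use $(\omega^2v,\omega D_1v,D_1^2v)$. The matrix of its system is $\omega$ times a constant matrix with eigenvalues $0,\pm1$, plus $O(\sin^{-2}x_1)$. After diagonalising the constant matrix, both regions contribute $O(|\eta|^{1/3})$ to the logarithm of the norm.

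In the imaginary direction the rate of growth is at most $C\jp\eta$. So the fundamental matrix between points $a,a'$ of a bounded subset of $\C$ is bounded by
\[
\exp\big(C\jp\eta^{1/3}+C\jp\eta(|\im a|+|\im a'|)\big).
\]
By Cauchy's inequalities, its derivatives of order $k$ at real points are at most $C^{k+1}(k+\jp\eta)^ke^{C\jp\eta^{1/3}}$.

After a Fourier transform in $x_2$, the equations $P_\pm v=f$ are the inhomogeneous forms of these ordinary differential equations along the lines $x_1\mp t=\text{const}$. The transform of a compactly supported $\gamma^s$ function has $k$th derivatives in $x_1$ bounded by $C^{k+1}k!^se^{-c|\eta|^{1/s}}$. Duhamel's formula therefore solves the Cauchy problems for $P_\pm$ in $\gamma^s$ when $1<s<3$. Solving first for $P_-$ and then for $P_+$, we solve the Cauchy problem for $P$.

\subsection{Non-solvability of $P+1$}

For large $\eta>0$ and $\beta>0$, let $H_\beta=H(x_1,D_1-i\beta,\eta)$ act on $2\pi$-periodic functions. Then
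\begin{equation}\label{mode}
(P+1)\big(e^{\beta t+i\eta x_2}v(x_1)\big)=e^{\beta t+i\eta x_2}(1-H_\beta^*H_\beta)v .
\end{equation}
The operator $H_\beta^*H_\beta$ is elliptic and self-adjoint, and its lowest eigenvalue $e(\beta)$ is continuous in $\beta$. Since $\|(D_1-i\beta)v\|_{L^2}\ge\beta\|v\|_{L^2}$, the term $(D_1-i\beta)^3$ dominates when $\beta=2\eta$, and $e(2\eta)>1$.

Next put $h=\eta^{-1/3}$, $x_1=hz$ and $\beta=c_0\eta^{2/3}$. Then
\[
\eta^{-2}H_\beta=(hD_z-ic_0)^3-h^{-2}\sin^2(hz)\,(hD_z-ic_0)+1 .
\]
For small $z$, the polynomial $X^3-z^2X+1$ has the simple root
\[
X(z)=e^{-i\pi/3}+\tfrac13e^{i\pi/3}z^2+O(z^4).
\]
Fix a small $z_0>0$ and let $c_0=-\im X(z_0)>0$. Since $\im X'(z_0)>0$, the phase $\Phi(z)=\int_{z_0}^z(X+ic_0)$ satisfies $\im\Phi\ge c(z-z_0)^2$ near $z_0$. As the root is simple, the WKB transport equations can be solved to all orders. Cutting off near $z_0$, we get $v=a(z,h)e^{i\Phi/h}$ with $a(z_0,0)=1$ and $\|H_\beta v\|_{L^2}=O(h^\infty)\|v\|_{L^2}$. Thus $e(c_0\eta^{2/3})<1$ for large $\eta$.

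By continuity there are $\beta\in(c_0\eta^{2/3},2\eta)$ and a periodic $v\ne0$ with $H_\beta^*H_\beta v=v$. Normalise $v$ so that $\sum_{k<6}\eta^{-k}|v^{(k)}|$ has maximum $1$, attained at $x_\eta\in[0,2\pi]$. Along a sequence $\eta\to\infty$ these points converge, and we translate their limit to $0$. The differential equation gives $|v|\le Ce^{C\eta|\im x_1|}$ for $|\im x_1|\le1$. By a normal families argument on the scale $1/\eta$, we have $|v|\ge c$ at some real point within $1/\eta$ of $x_\eta$.

By \eqref{mode}, the function $e^{\beta(t+T_0)+i\eta x_2}v$ is annihilated by $P+1$. Cut off its Cauchy data at $t=-T_0$. By Lemma \ref{lemcut} with $\xi=(0,\eta)$, they satisfy $\|g\|_{1,0}\le e^{C\eta^{1/s}}$. If $P+1$ were solvable in $\gamma^s$, then \eqref{open} and Holmgren's theorem would give, for small $T_0$,
\[
c\exp(c_0T_0\eta^{2/3})\le C\exp(C\eta^{1/s}).
\]
This is false for $s>3/2$.

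\subsection{Conclusion of the proof of Theorem \ref{thm3}}

Both full symbols are monic in $\tau$, so each root of one lies within distance $1$ of a root of the other. Hence $P$ and $P+1$ have the same $\sigma_L$. Theorem \ref{thm2}(ii), applied to $P$, gives $\sigma_L\le2/3$. Theorem \ref{thm2}(i), applied to $P+1$, gives $\sigma_L\ge2/3$. \qed

\end{document}
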